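\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\keys}{\mathcal{K}}
\newcommand{\cubes}{\mathcal{Q}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
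\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\real}{\mathbf{P}_{\mathrm{real}}}
\newcommand{\ideal}{\mathbf{P}_{\mathrm{ideal}}}
\newcommand{\header}[1]{\medskip\noindent\emph{\underline{#1}}}

\title{Distributed Mixed Packing-Covering Is Harder\\ than Packing or Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{mixed packing-covering} linear program asks for $x\ge 0$ with $Px\le p$ and $Cx\ge b$, where all the data are non-negative. We study how quickly a network can approximate such a program in the \congest model. Pure packing and pure covering programs have had $O(\log^2 n)$-round algorithms for twenty years. For mixed programs, the best parallel and distributed algorithms take about $\log^3 n$ steps. No lower bound beyond $\Omega(\log n)$ was known, so mixed programs might have been as easy as pure ones.

\medskip
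We prove that they are strictly harder. Approximating a mixed program within any polylogarithmic factor requires $\Omega(\log^{5/2} n/(\log\log n)^3)$ rounds. This holds for $0/1$ matrices, for randomized algorithms, and even when messages have $n^{\Omega(1)}$ bits. The same bound holds for minimum membership dominating set, the min-max version of dominating set, although the usual version has an $O(\log n)$-approximation in $O(\log^2 n)$ rounds.

\medskip
The proof embeds a long pointer chase in the program. The packing rows enforce blocks of about $\log n$ steps, the covering rows join about $\log n$ blocks together, and secret sharing on a high-dimensional torus makes each step last about $\sqrt{\log n}$ rounds.
\end{abstract}

\section{Introduction}

This paper concerns the round complexity of linear programs with non-negative data. A \emph{pure} program maximizes $\one^\top x$ subject to $Px\le\one$, or minimizes it subject to $Cx\ge\one$, over $x\ge0$. Fractional matching and fractional dominating set are of this kind. A \emph{mixed packing-covering} program has rows of both kinds:
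\begin{equation}\label{eq:lp}
  Px\le p,\qquad Cx\ge b,\qquad x\ge 0 .
\end{equation}
Mixed programs describe problems in which every demand must be met while no single resource is overused, such as min-congestion routing and max-min fair allocation. An $\alpha$-approximate solution satisfies $Cx\ge b$ and $Px\le\alpha p$.

Both classes have been studied at length in the parallel setting \cite{LN93,You01,AO15,MRWZ16} and in the distributed setting \cite{PY93,BBR04,KMW06,FHK11,VWB26,BGW26}. For fixed accuracy, the best known algorithms in both settings need about $\log^2 n$ steps on pure programs and about $\log^3 n$ steps on mixed ones. The second bound goes back to Young's algorithm of 2001 \cite{You01}.

\paragraph{Distributed Model.}
A program defines a bipartite network on $n$ nodes. There is one node per variable, one per row, and an edge for each non-zero coefficient. The nodes work in synchronous rounds. In the \congest model an edge carries $O(\log n)$ bits per round in each direction, and in the \local model it carries any number of bits \cite{Pel00}.

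\paragraph{Pure Versus Mixed Programs.}
Kuhn, Moscibroda and Wattenhofer \cite{KMW06} showed that pure programs with $0/1$ matrices can be $(1+\eps)$-approximated in $O(\log^2 n/\eps^4)$ \congest rounds. For mixed programs, the best bound is $\widetilde O(\log^3 n/\eps^4)$, due to Bernstein, Gupta and Wang \cite{BGW26}. (We use $\widetilde O$ to hide factors polylogarithmic in its argument.)

It is not obvious that the two classes should differ. In the \local model, a single argument gives constant-factor approximations for both in $O(\log n)$ rounds (see \cite{KMW06} and Appendix~\ref{app:local}). To our knowledge, every lower bound known for approximating these programs within a constant factor is a \local bound, and so cannot exceed $O(\log n)$. This leaves a basic question open.
\begin{quote}
Question 1: \emph{Can mixed packing-covering programs be approximated in $O(\log^2 n)$ \congest rounds, as pure programs can?}
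\end{quote}

\paragraph{Min-Sum Versus Min-Max Domination.}
The same issue arises for graph problems. A dominating set of nearly minimum \emph{size} comes from rounding a pure program. If the chosen vertices are transmitters, one may prefer to minimize \emph{interference}, the largest number of chosen vertices in any closed neighborhood. This is the \emph{minimum membership} objective \cite{KRW05,ACN22}, and its relaxation is a mixed program. Both objectives have $O(\log n)$-approximations by randomized rounding. For the first, $O(\log^2 n)$ rounds suffice \cite{KMW06}.
\begin{quote}
Question 2: \emph{Can minimum membership dominating set be approximated as quickly as minimum dominating set?}
\end{quote}
The answer to both questions is no.

\subsection{Our Contributions}

\paragraph{First Contribution: A Lower Bound for Mixed Programs.}
We show that the exponent of $\log n$ for mixed programs is at least $5/2$.

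\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Every randomized \congest algorithm that approximates mixed packing-covering programs within a polylogarithmic factor needs
\[
  \Omega\!\left(\frac{\log^{5/2} n}{(\log\log n)^3}\right)
\]
rounds. This holds even for $0/1$ matrices and messages of $n^{1/125}$ bits.
\end{theorem}

The bound degrades slowly as the approximation factor grows. It is still $\omega(\log^2 n)$ for the factor $2^{(\log n)^{0.19}}$. The theorem also separates \congest from \local for a problem that can be solved centrally in polynomial time and in either model in polylogarithmically many rounds.

\paragraph{Second Contribution: Minimum Membership Domination.}
Our feasible instances have integral solutions, so the bound transfers to graphs.

\begin{theorem}[Informal version of Theorem~\ref{thm:mmds}]
Approximating minimum membership dominating set within a polylogarithmic factor needs $\Omega(\log^{5/2}n/(\log\log n)^3)$ \congest rounds. An $O(\log n)$-approximation can be found in $\widetilde O(\log^4 n)$ rounds.
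\end{theorem}

\begin{remark}
We do not determine the exact exponent for mixed programs, which now lies between $5/2$ and $3$. The missing factor of $\sqrt{\log n}$ comes from Lemma~\ref{lem:gadget}. A gap of the same size remains in the \local complexity of approximate matching and vertex cover \cite{KMW16,Dav26,KS26}. We suspect that the two gaps are related, but we have no reduction between them.
\end{remark}

\subsection{Our Techniques}

We group the nodes into \emph{parties}. Each party holds lookup tables that are far too large to send. The tables define a chain of pointers, and the program is feasible or very infeasible according to where the chain ends. The lower bound is the product of the length of the chain and the time for one step.

\medskip\noindent\textbf{Encoding a Long Chain.}
Suppose for now that the chain is a sequence of symbols from an alphabet of polylogarithmic size $q$.

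\header{Packing Rows Enforce a Block.}
Create one variable for every guess of $k$ consecutive symbols. For each step, add packing rows that contain the guesses making an illegal transition at that step. A guess that starts correctly and ends incorrectly has a first mistake, so these rows keep the total weight of such guesses small. There are $q^k$ guesses, which limits $k$ to about $\log n/\log q$.

\header{Covering Rows Join the Blocks.}
To go further, we cut a chain of length $k^2$ into $k$ blocks and give each block its own variables. We would like to require that each block start where the previous one ended. Such a conservation law is useless when rows may be violated by a large factor, so we use cut constraints. Call the symbols between blocks \emph{checkpoints}. For every sequence of checkpoints that ends in a non-zero symbol, a covering row demands a guess that \emph{refutes} the sequence: the guess starts at one of its checkpoints and does not end at the next.

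If the true chain ends in zero, the $k$ true guesses refute all these sequences. Otherwise, the true checkpoints must themselves be refuted, and only incorrect guesses can do that. There are only $q^k$ covering rows for the chain, so its length is squared at polynomial cost. This is the step that needs both kinds of rows.

\header{Short Symbols, Long Pointers.}
A table with $q$ entries could simply be sent to everyone. We therefore use pointers of $\Theta(\log n)$ bits and encode each with a Reed--Solomon code. The construction is repeated in many \emph{lanes}, and a lane guesses only one symbol of each codeword. The row for a table entry spans all lanes. For a pointer other than the true one, it meets the true guesses in few lanes, so the true solution still fits.

\medskip\noindent\textbf{Making Each Step Slow.}
We also want every step to take many rounds, without adding symbols to the guesses. We place the parties on a torus of side $2t$ and dimension about $t^2\log q$, where $t$ is roughly $\sqrt{\log n}$. The next symbol of the chain is hidden in a \emph{key} with one bit per dimension. A bit is given only to the parties near one hyperplane, so a typical party needs $\Omega(t)$ rounds to learn anything about the symbol.

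\header{Tilings Enforce the Key.}
A cycle of length $2t$ has two perfect matchings. A key selects one of them in each dimension, and hence a tiling of the torus by unit cubes. Each cube of each tiling gives a packing row. The difficulty is that a cube of a wrong tiling can consist entirely of parties that have no evidence against it. Such a row would contain too many true guesses. We show that almost all parties of such a cube lie in one small exceptional set, whatever the wrong key is. The true solution covers the exceptional set with spare variables.

\header{Planted Entries Prevent Shortcuts.}
No party knows the next pointer early, but the parties together do. If their tables were correlated at every entry, they might exploit this, as in multi-server private information retrieval. We correlate the tables only at the true pointer and fill the other entries independently. We then compare the real execution with one in which each entry is planted at the last moment. The errors of this comparison add up over parties and steps instead of multiplying.

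\subsection{Related Work}

\textbf{Algorithms.}
The first parallel algorithm for pure programs is due to Luby and Nisan \cite{LN93}. Distributed algorithms followed in \cite{BBR04,KMW06,AO15}. For mixed programs, Mahoney, Rao, Wang and Zhang \cite{MRWZ16} improved the dependence on $\eps$ in Young's bound but kept its three logarithmic factors. Besides \cite{BGW26}, there is a \congest algorithm of de Vos et al.\ \cite{VWB26}, whose running time grows with the diameter.

\medskip\noindent\textbf{Lower Bounds.}
Pure programs need $\Omega(\sqrt{\log n/\log\log n})$ rounds for any polylogarithmic factor \cite{KMW16}, and $\Omega(\log n)$ rounds for some constant factor above one \cite{GS14}. Flor\'een et al.\ \cite{FHK11} determined the best ratio achievable in constant time for max-min and min-max programs of bounded degree. Polynomial \congest lower bounds are known for several \emph{integral} problems, for example in \cite{BCD19,VWB26}. Diakonikolas and Kornowski \cite{DK26} study the dependence on $\eps$ for pure programs in a matrix-vector oracle model.

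\medskip\noindent\textbf{Sources of the Ingredients.}
Pointer chasing is a standard source of round lower bounds \cite{NW93}. It was combined with distance in \congest by Nanongkai, Das Sarma and Pandurangan \cite{NDP11}, following \cite{DHK12}. The use of low-degree polynomials to hide one branch of a tree is close to the set cover lower bound of Chakrabarti and Wirth \cite{CW16}; see also \cite{AK18}. Those constructions have at most logarithmically many levels. Our torus resembles the high-dimensional lattice constructions of Ruzsa--Szemer\'edi graphs \cite{FLN02,GKK12}, and secret sharing from random linear codes is standard \cite{CCG07}.

\section{The Lower Bound for Mixed Programs}\label{sec:main}

This section proves the main theorem from two lemmas, whose proofs appear in Sections~\ref{sec:gadget} and~\ref{sec:chase}. Throughout, $\log$ has base $2$.

\subsection{Formal Problem Definitions}

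\begin{defn}[Distributed Instance]
An instance is a system \eqref{eq:lp} with non-negative data. Its network has a node for each row and each variable, and joins a row to the variables that have a non-zero coefficient in it. A node knows the number $n$ of nodes, its own identifier, its neighbors' identifiers and its incident coefficients. A row also knows its right-hand side. The \emph{load} of a packing row is its left-hand side.
\end{defn}

\begin{defn}[$\alpha$-Approximation Algorithm]
A $T$-round algorithm is an \emph{$\alpha$-approximation} if, on every feasible instance, with probability at least $1/100$ the variable nodes output $x\ge0$ with $Cx\ge b$ and $Px\le\alpha p$. It may use shared randomness, and it may behave arbitrarily on infeasible instances.
\end{defn}

\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $\kappa_0$ with the following property. Let $\alpha\ge1$, and suppose that
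\[
  \kappa:=\frac{\log n}{\log(\alpha\log n)}\ \ge\ \kappa_0 .
\]
Then every $\alpha$-approximation algorithm for $n$-node instances that uses messages of at most $n^{1/125}$ bits needs $\Omega(\kappa^{5/2}/\sqrt{\log\kappa})$ rounds. This holds even when $P$ and $C$ are $0/1$ matrices, $b=\one$, and all entries of $p$ are equal.
\end{theorem}

\subsection{Two Black Boxes}\label{sec:boxes}

\paragraph{Parameters.}
Fix $\alpha\ge1$ and a power of two $\tau\ge1$. Put
\[
  t=512\tau,\qquad k=20000\,t^2\log(2t),\qquad J=k^2 .
\]
Let $h\ge\alpha k^3$ be a power of two, and put
\[
  q=h^2,\qquad d=20000\,t^2\log q,\qquad U=\ZZ_{2t}^d,\qquad N=|U|=q^k .
\]
Let $\FF$ be the field with $q$ elements. Since $k>10^{10}$ and $\log(2t)\ge10$, we have
\begin{equation}\label{eq:params}
  q^{50}\le 2^d\le N^{1/10},\qquad h\ge\max\{\,6J,\ 20k,\ d+1,\ k+\log N\,\}.
\end{equation}
For the last term, note that $k+\log N=k(1+2\log h)$ and $h\ge k^3$.

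Distances in $U$ are $\ell_\infty$ distances with wrap-around. For $u\in U$, let $B(u)=\{i\in[d]:u_i\in\{-1,0,1\}\}$. For $\sigma\in\{0,1\}^d$, the \emph{share of $\sigma$ at $u$} is the restriction $\sigma[u]:=\sigma|_{B(u)}$.

\begin{lemma}[Delay Gadget]\label{lem:gadget}
There are a set $\keys\subseteq\{0,1\}^d$ of \emph{keys}, a surjection $\chi:\keys\to\FF$, a set $X_*\subseteq U$, and for each key $\sigma$ a set $X_\sigma\subseteq U$ and a partition $\cubes_\sigma$ of $U$ into \emph{cubes} of size $2^d$ and diameter $1$, such that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $|X_\sigma|\le N/q$ for every key $\sigma$, and $|X_*|\le N/q^2$.
\item For distinct keys $\sigma,s$ and every cube $Q\in\cubes_\sigma$, at most $2^d/q$ points $u\in Q\setminus X_s$ satisfy $\sigma[u]=s[u]$.
\item Let $u\notin X_*$, and let $s$ be uniform in $\chi^{-1}(z)$. The joint law of the shares $s[u']$, over all $u'$ within distance $\tau$ of $u$, is the same for every $z\in\FF$.
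\end{enumerate}
\end{lemma}

The second black box concerns a communication game. There is one \emph{party} for each $u\in U$. A \emph{pointer} is a polynomial over $\FF$ of degree less than $20k$, and $V$ is the set of pointers. The game depends on public \emph{offsets} $o_c\in U$, one for each $c\in\FF$. The offsets are \emph{safe} if for every party $u$ there are at most $k$ values $c$ with $u-o_c\in X_*$.

\begin{defn}[Pointer Game]\label{def:game}
The inputs are sampled as follows.
\begin{enumerate}[nosep]
\item Let $v_0=0$. Draw $v_1,\dots,v_{J-1}$ independently and uniformly from $V$. Draw a uniform bit $\xi$, and let $v_J$ be the constant polynomial $\xi$.
\item For each \emph{phase} $j\in[J]$ and each $c\in\FF$, independently draw a key $s_{j,c}$ uniformly from $\chi^{-1}(v_j(c))$. Put $\sh_{u,j}=(s_{j,c}[u-o_c])_{c\in\FF}$, and let $\nu_{u,j}$ be the law of this tuple for the given offsets.
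\item Party $u$ receives tables $F_{u,1},\dots,F_{u,J}$, each indexed by $V$. We set $F_{u,j}[v_{j-1}]=\sh_{u,j}$. Every other entry of $F_{u,j}$ is drawn from $\nu_{u,j}$, independently of everything else.
\end{enumerate}
In each round of a \emph{protocol}, each party sends messages to the parties at distance $1$. The message lengths are fixed in advance and total at most $N^8$ bits per party per round. The \emph{transcript} is the list of all messages.
\end{defn}

\begin{lemma}[Pointer Chasing]\label{lem:chase}
Fix safe offsets and a deterministic protocol with at most $(J-1)\tau$ rounds. Then any function of the transcript equals $\xi$ with probability at most $1/2+1/N$.
\end{lemma}

\subsection{The Hard Instance}

\paragraph{Construction Overview.}
We turn the offsets and tables of the pointer game into a program. A phase has two steps. First, a party looks up the previous pointer in its table and obtains its shares. Second, the shares of all the parties determine the next pointer. \emph{Table rows} check the first step, and \emph{delay rows} check the second. The program will be feasible with high probability when $\xi=0$, and far from feasible when $\xi=1$.

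\subsubsection{The Program}

A \emph{lane} is a triple $\ell=(c,y,g)\in\FF\times\FF\times[2^d/q]$. The index $g$ only makes copies, so that all packing rows can have the same right-hand side. The number of lanes and this right-hand side are
\[
  R=q\,2^d\qquad\text{and}\qquad \Lambda=h\,2^d=R/h .
\]
A \emph{location} is a pair $(u,\ell)$ of a party and a lane.

For a share $\beta\in\{0,1\}^B$ with $B\subseteq[d]$, define the fingerprint $\fp_y(\beta)=\sum_{i\in B}\beta_i\,y^i\in\FF$. Two distinct shares on the same set $B$ have equal fingerprints for at most $d$ values of $y$. The \emph{true symbols} of the location $(u,(c,y,g))$ are $z_0^*,a_1^*,z_1^*,\dots,a_J^*,z_J^*$, where
\[
  z_j^*=v_j(c),\qquad a_j^*=\fp_y\bigl(s_{j,c}[u-o_c]\bigr).
\]
They are used only in the analysis.

For $i\in[k]$, \emph{block} $i$ consists of the phases $(i-1)k+1,\dots,ik$. A \emph{guess} for block $i$ is a string
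\[
  w=\bigl(z_{(i-1)k},\ a_{(i-1)k+1},\ z_{(i-1)k+1},\ \dots,\ a_{ik},\ z_{ik}\bigr)\in\FF^{2k+1}.
\]
We write $z_j(w)$ and $a_j(w)$ for its entries.

\paragraph{Variables.}
Each location $(u,\ell)$ has a \emph{spare variable} $f_{u,\ell}$. It also has a \emph{guess variable} $x_{u,\ell,i,w}$ for every block $i$ and every guess $w$ for that block.

\paragraph{Covering Rows.}
For each location $(u,\ell)$ and each $H=(H_0,\dots,H_k)\in\FF^{k+1}$ with $H_0=0$ and $H_k\ne0$, we require
\begin{equation}\label{eq:cover}
  f_{u,\ell}+\sum_{i=1}^k\ \sum_{\substack{w:\ z_{(i-1)k}(w)=H_{i-1}\\ z_{ik}(w)\ne H_i}}x_{u,\ell,i,w}\ \ge\ 1 .
\end{equation}

\paragraph{Packing Rows.}
Each packing row says that the variables it contains sum to at most $\Lambda$. Below, $i$ denotes the block that contains phase $j$.
\begin{enumerate}[label=(\roman*)]
\item The \emph{budget row} of party $u$ contains $f_{u,\ell}$ for all lanes $\ell$.
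\item There is a \emph{table row} $(u,j,v)$ for each party $u$, phase $j$ and pointer $v$. It contains each $x_{u,(c,y,g),i,w}$ with
\[
  z_{j-1}(w)=v(c)\qquad\text{and}\qquad a_j(w)\ne\fp_y\bigl(F_{u,j}[v]_c\bigr).
\]
\item There is a \emph{delay row} $(j,c,g,\sigma,Q)$ for each phase $j$, each $c$ and $g$, each key $\sigma$ and each cube $Q\in\cubes_\sigma$. It contains each $x_{u,(c,y,g),i,w}$ with
\[
  u-o_c\in Q,\qquad a_j(w)=\fp_y\bigl(\sigma[u-o_c]\bigr)\qquad\text{and}\qquad z_j(w)\ne\chi(\sigma).
\]
\end{enumerate}

\paragraph{Hosts.}
A delay row is \emph{hosted} by the lexicographically first party in $Q+o_c$. Every other node is hosted by the party $u$ in its index. The set of nodes does not depend on the tables, and we fix identifiers for them in advance.

\subsubsection{Analysis}

\begin{lemma}[Size and Locality]\label{lem:size}
The network has at most $N^{23}$ nodes. At most $N^6$ edges join nodes with different hosts. These edges depend only on the offsets, and their hosts are at distance $1$. Each party can compute all edges at the nodes it hosts from the offsets and its own tables.
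\end{lemma}

\begin{proof}
We use \eqref{eq:params}. There are $NRkq^{2k+1}\le N^4$ guess variables, at most $N^2$ spare variables, at most $NRq^k\le N^3$ covering rows, $N$ budget rows, and $NJq^{20k}\le N^{22}$ table rows. The number of delay rows is
\[
  J\cdot q\cdot\frac{2^d}{q}\cdot|\keys|\cdot\frac{N}{2^d}\ \le\ N^2 .
\]
An edge with different hosts joins a guess variable to a delay row, so there are at most $N^6$ such edges. Both hosts lie in a translate of one cube. The tables of $u$ affect only the table rows of $u$, and these contain only variables hosted by $u$.
\end{proof}

From now on the offsets are independent and uniform in $U$, and independent of the pointers and keys. Call $c\in\FF$ \emph{exceptional for $u$} if $u-o_c\in X_{s_{j,c}}$ for some phase $j$. Call an outcome \emph{balanced} if every party has at most $h$ exceptional values.

\begin{lemma}\label{lem:offsets}
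The offsets are safe with probability at least $1-1/k!$. For any fixed keys, the outcome is balanced with probability at least $1-2^{-k}$.
\end{lemma}

\begin{proof}
Fix a party $u$. The points $u-o_c$ are independent and uniform. By Lemma~\ref{lem:gadget}(a), at least $k$ of them lie in $X_*$ with probability at most $\binom qk q^{-2k}\le 1/(Nk!)$. For fixed keys, each $c$ is exceptional for $u$ independently, with probability at most $J/q$. So at least $h$ values are exceptional with probability at most
\[
  \binom qh\Bigl(\frac Jq\Bigr)^h\le\Bigl(\frac{eJ}{h}\Bigr)^h\le 2^{-h}\le\frac{2^{-k}}{N},
\]
by \eqref{eq:params}. A union bound over the $N$ parties finishes the proof.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $\xi=0$ and the outcome is balanced, then the program has a $0/1$ solution that chooses at most $k$ variables at each location.
\end{lemma}

\begin{proof}
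Consider a location $(u,(c,y,g))$. If $c$ is exceptional for $u$, choose its spare variable. Otherwise choose, for each block, the guess consisting of the true symbols. Set all other variables to zero.

We first check the covering rows. If the spare variable of a location is chosen, all its rows hold. Otherwise, take a row $H$ of that location. We have $H_0=0=z_0^*$ and $H_k\ne0=z_J^*$. Let $i\ge1$ be the smallest index with $H_i\ne z^*_{ik}$. The true guess for block $i$ then appears in \eqref{eq:cover}.

We now check the packing rows. Each of them contains at most one chosen variable per location, and each value $c$ belongs to $2^d$ lanes.
\begin{enumerate}
\item A budget row has load at most $h2^d=\Lambda$, because the outcome is balanced.
\item Consider a table row $(u,j,v)$. If $v=v_{j-1}$, then $F_{u,j}[v]=\sh_{u,j}$, so the row contains no true guess. Otherwise a true guess in the row must have $v(c)=v_{j-1}(c)$. This holds for fewer than $20k$ values of $c$, so the load is at most $20k\cdot2^d\le\Lambda$.
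\item Consider a delay row $(j,c,g,\sigma,Q)$, and let $s=s_{j,c}$. If $\sigma=s$, then $z_j^*=\chi(\sigma)$, so the row contains no true guess. Suppose $\sigma\ne s$. A chosen variable in the row, at party $u$ and lane $(c,y,g)$, satisfies
\[
  u-o_c\in Q\setminus X_s\qquad\text{and}\qquad \fp_y(\sigma[u-o_c])=\fp_y(s[u-o_c]).
\]
By Lemma~\ref{lem:gadget}(b), the two shares are equal for at most $2^d/q$ of these parties. Each such party contributes at most $q$ values of $y$. Every other party contributes at most $d$ values. The load is therefore at most $(d+1)2^d\le\Lambda$. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\xi=1$, then every non-negative vector that satisfies all covering rows gives some packing row a load greater than $5\alpha\Lambda$.
\end{lemma}

\begin{proof}
Call the following packing rows \emph{critical}: all budget rows, the table rows $(u,j,v_{j-1})$, and the delay rows $(j,c,g,s_{j,c},Q)$. There are $N$, $JN$ and $JN$ of these, respectively.

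At each location, the sequence $H^*=(z_0^*,z_k^*,z_{2k}^*,\dots,z_J^*)$ starts with $0$ and ends with $1$. It therefore indexes a covering row. These $NR$ rows have pairwise disjoint sets of variables, so their variables have total value at least $NR$. We claim that each of these variables lies in a critical row.

This is clear for a spare variable. A guess $w$ in the row of $H^*$ has a correct first symbol and an incorrect last symbol. Let its location be $(u,(c,y,g))$, and consider its first incorrect symbol.
\begin{itemize}[nosep]
\item Suppose it is $a_j(w)$. Then $z_{j-1}(w)=v_{j-1}(c)$ and $a_j(w)\ne a_j^*=\fp_y(F_{u,j}[v_{j-1}]_c)$. So the variable lies in the table row $(u,j,v_{j-1})$.
\item Suppose it is $z_j(w)$. Then $a_j(w)=\fp_y(s_{j,c}[u-o_c])$ and $z_j(w)\ne\chi(s_{j,c})$. So the variable lies in the delay row $(j,c,g,s_{j,c},Q)$, where $Q$ is the cube of $\cubes_{s_{j,c}}$ that contains $u-o_c$.
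\end{itemize}
This proves the claim. Hence some critical row has load at least
\[
  \frac{NR}{(2J+1)N}=\frac{h\Lambda}{2k^2+1}\ge\frac{k}{3}\,\alpha\Lambda>5\alpha\Lambda. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:parties}
Consider a randomized $T$-round protocol in which each party outputs values for the variables it hosts. Suppose that on every balanced outcome with $\xi=0$, with probability at least $1/100$, these values are non-negative, satisfy all covering rows, and give every packing row a load of at most $2\alpha\Lambda$. Then $T\ge k^2\tau/2$.
\end{proposition}

\begin{proof}
We add two rounds. Each party clips its values to $[0,1]$, rounds them up to multiples of $N^{-23}$, and sends them to the hosts of the delay rows that contain them. By Lemma~\ref{lem:size}, this takes fewer than $N^8$ bits. In the second round, each party sends a flag saying whether it hosts a violated covering row or a packing row with load above $3\alpha\Lambda$. We guess $\xi=1$ exactly when some flag is raised. This guess is a function of the transcript.

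If $\xi=1$, the guess is correct by Lemma~\ref{lem:sound}. Suppose $\xi=0$ and the protocol succeeds. Clipping and rounding up preserve the covering rows and raise each load by at most $1$, so no flag is raised. By Lemma~\ref{lem:offsets}, the guess is therefore correct with probability at least $\frac12+\frac1{200}(1-2^{-k})$.

Now suppose $T+2\le(J-1)\tau$. Apply Lemma~\ref{lem:chase} to each choice of safe offsets and of the protocol's coins. It shows that the guess is correct with probability at most $\frac12+\frac1N+\frac1{k!}$, a contradiction. So $T\ge(J-1)\tau-1\ge k^2\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be the smallest power of two with $h\ge\alpha\log^3n$. Let $\tau$ be the largest power of two for which $N^{25}=q^{25k}\le n$. It exists when $\kappa_0$ is large enough. Since $k\le\log n$, the requirement $h\ge\alpha k^3$ holds. Doubling $\tau$ multiplies $k$ by less than $5$, so $N>n^{1/125}$. Consequently
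\[
  k=\Theta(\kappa)\qquad\text{and}\qquad\tau=\Theta\bigl(\sqrt{\kappa/\log\kappa}\bigr).
\]
Pad the program to exactly $n$ nodes with variables that occur in no row.

Given a $T$-round $\alpha$-approximation algorithm, let each party simulate the nodes it hosts. By Lemma~\ref{lem:size}, one round requires messages on at most $N^6$ edges between hosts, and these edges are publicly known. A message of at most $N$ bits can be encoded in exactly $N+1$ bits. So the simulation is a $T$-round protocol. (On an infeasible instance, we cut off any message or execution that is too long.) By Lemma~\ref{lem:complete}, the protocol satisfies the hypothesis of Proposition~\ref{prop:parties}. Hence $T\ge k^2\tau/2=\Omega(\kappa^{5/2}/\sqrt{\log\kappa})$.
\end{proof}

\begin{remark}
Communication within a party is free in this proof. The bound therefore still holds if we link all nodes with the same host, and add one link for each pair of parties at distance $1$. The resulting network has diameter $O(t)=O(\sqrt{\log n})$. The bound also applies to max-min programs \cite{FHK11}: an $\alpha$-approximate maximizer of $\min_r(Cx)_r$ subject to $Px\le\one$ becomes an $\alpha$-approximate solution of our program when scaled by $\alpha\Lambda$.
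\end{remark}

\section{Minimum Membership Dominating Set}

In this section the network is the input graph itself.

\begin{defn}[Minimum Membership Dominating Set]
The \emph{membership} of a vertex with respect to a vertex set $S$ is the number of vertices of $S$ in its closed neighborhood. The goal is to find a set $S$ for which all memberships are positive and the largest one is as small as possible. We write $\OPT$ for the optimal value.
\end{defn}

\begin{theorem}\label{thm:mmds}
Let $\alpha$ and $\kappa\ge\kappa_0$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\alph*),nosep]
\item Every algorithm that finds an $\alpha$-approximate minimum membership dominating set with probability at least $1/100$, using messages of at most $n^{1/125}$ bits, needs $\Omega(\kappa^{5/2}/\sqrt{\log\kappa})$ rounds.
\item An $O(\log n)$-approximation can be found with high probability in $\widetilde O(\log^4n)$ \congest rounds.
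\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose the parameters as in the proof of Theorem~\ref{thm:main}. Take the network of the unpadded program, and replace each covering row by $R$ copies with the same neighbors. Attach a new leaf to each variable and each packing row. Every new vertex keeps the host of the node it came from. The graph has at most $N^{24}$ vertices, and we pad it to $n$ with isolated vertices. The edges between different hosts have not changed, so the parties can simulate an algorithm as before.

Suppose that $\xi=0$ and the outcome is balanced. Take the variables chosen in Lemma~\ref{lem:complete}, all new leaves and all padding vertices. This set is dominating. A copy of a covering row has membership at most $k$, a packing row at most $\Lambda+1$, and any other vertex at most $2$. So $\OPT\le2\Lambda$, and an $\alpha$-approximate set $S$ has all memberships at most $2\alpha\Lambda$.

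Give value $1$ to the variables in $S$ and value $0$ to the others. Every packing row then has load at most $2\alpha\Lambda$. If some covering row contained no variable of $S$, all its $R$ copies would belong to $S$. Its spare variable would then have membership at least $R=h\Lambda>2\alpha\Lambda$, which is impossible. So all covering rows hold, and Proposition~\ref{prop:parties} applies.

\smallskip
(b) We use the following result of \cite[Section~5]{BGW26}: there is a \congest algorithm that stops after $\widetilde O(\log^3n)$ rounds and returns a $2$-approximate solution to every feasible mixed program.

Initially all vertices are \emph{pending}. For $L=1,2,4,\dots,2^{\lceil\log n\rceil}$, run the algorithm on the program that has a variable for each vertex with a pending vertex in its closed neighborhood. The program asks for total value at least $1$ on the closed neighborhood of each pending vertex, and at most $L$ on every closed neighborhood. Clip the output to $[0,1]$ and round it up to multiples of $1/n$. Set to zero all values in any closed neighborhood whose total exceeds $3L$. A vertex whose closed neighborhood still has total at least $1$ stops being pending.

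At the first $L\ge\OPT$ the program is feasible, so nothing is set to zero and no vertex remains pending. Later runs have no variables. The sum $x$ of the vectors from all runs therefore has total between $1$ and $12\,\OPT$ on every closed neighborhood. Select each vertex $v$ independently with probability $\min\{1,3x_v\ln n\}$. By Chernoff bounds, with high probability all memberships are positive and $O(\OPT\log n)$.
\end{proof}

\section{The Delay Gadget}\label{sec:gadget}

We now prove Lemma~\ref{lem:gadget}. We first define the keys, the cubes and the exceptional sets, and then check the three properties.

\subsection{The Construction}

\paragraph{Keys.}
Let $m=d+\log q$. There is a binary linear code of length $m$ such that neither it nor its dual has a non-zero word of weight at most $m/10$. Indeed, take a uniformly random subspace of dimension $\lfloor m/2\rfloor$. A fixed non-zero word lies in it with probability at most $2^{-\lfloor m/2\rfloor}$, and the same holds for the dual. There are at most $2^{0.47m}$ words of weight at most $m/10$, so a union bound applies.

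A key is the string formed by the first $d$ bits of a codeword. Since $\log q\le d/50$, distinct codewords give keys that differ in at least $d/25$ positions. Let $\chi(\sigma)$ be the remaining $\log q$ bits of the codeword, read as an element of $\FF$. The dual distance implies that any $m/10$ or fewer bits of a uniform codeword are uniform and independent. Thus, for a uniform key $s$,
\begin{equation}\label{eq:uniform}
  \bigl(s|_I,\chi(s)\bigr)\text{ is uniform on }\{0,1\}^I\times\FF\qquad\text{whenever }|I|\le d/25 .
\end{equation}
In particular, $\chi$ is onto.

\paragraph{Cubes.}
For a bit $\beta$, let $M_\beta$ be the perfect matching of the cycle $\ZZ_{2t}$ with edges $\{\beta+2r,\beta+2r+1\}$, for $0\le r<t$. Define
\[
  \cubes_\sigma=\{\,e_1\times\dots\times e_d:\ e_i\in M_{\sigma_i}\text{ for all }i\,\}.
\]
This is a partition of $U$ into sets of size $2^d$ and diameter $1$. We call the edge $\{\beta-1,\beta\}\in M_{1-\beta}$ the \emph{seam} of $\beta$. Both its endpoints lie in $\{-1,0,1\}$.

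\paragraph{Exceptional Sets.}
Define $\psi_\beta:\ZZ_{2t}\to(-t,t)$ by
\[
  \psi_\beta(\beta+2r)=-r,\qquad\psi_\beta(\beta+2r+1)=r\qquad(0\le r<t).
\]
Its values sum to $0$ on every edge of $M_\beta$. They sum to $-1$ on every edge of $M_{1-\beta}$ other than the seam of $\beta$. For a key $s$, put
\[
  \Psi_s(u)=\sum_{i=1}^d\psi_{s_i}(u_i),\qquad X_s=\{u\in U:\Psi_s(u)\le-d/100\}.
\]
Finally, let $I(u)$ be the set of indices $i$ for which $u_i$ is within distance $\tau+1$ of $0$ on the cycle, and put $X_*=\{u\in U:|I(u)|\ge d/25\}$.

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Consider a sum of $d$ independent terms with values in $(-t,t)$. By Hoeffding's inequality, it exceeds its mean by $d/100$ or more with probability at most
\begin{equation}\label{eq:hoeff}
  \exp\Bigl(-\frac{2(d/100)^2}{4t^2d}\Bigr)=\exp(-\log q)\le\frac1q ,
\end{equation}
and the same bound holds for the lower tail.

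(a) For a uniform point $u\in U$, the terms of $\Psi_s(u)$ are independent with mean zero. So \eqref{eq:hoeff} gives $|X_s|\le N/q$. Each index belongs to $I(u)$ independently with probability $(2\tau+3)/(2t)\le1/200$. By the Chernoff bound,
\[
  |X_*|/N\le(e/8)^{d/25}\le2^{-d/25}\le q^{-2}.
\]

(b) Let $Q=e_1\times\dots\times e_d$. There are two cases.
\begin{enumerate}
\item For some $i$ with $\sigma_i\ne s_i$, the edge $e_i$ is the seam of $s_i$. Then $i\in B(u)$ for all $u\in Q$, so no point of $Q$ satisfies $\sigma[u]=s[u]$.
\item There is no such $i$. Let $u$ be uniform in $Q$. The terms of $\Psi_s(u)$ are independent. A term has mean $0$ if $\sigma_i=s_i$, and mean $-1/2$ otherwise. The keys differ in at least $d/25$ positions, so $\EE\,\Psi_s(u)\le-d/50$. By \eqref{eq:hoeff}, at most $2^d/q$ points of $Q$ lie outside $X_s$.
\end{enumerate}

(c) If $u'$ is within distance $\tau$ of $u$, then $B(u')\subseteq I(u)$. So the shares in question are determined by $s|_{I(u)}$. For $u\notin X_*$, property \eqref{eq:uniform} shows that this restriction is uniform given any value of $\chi(s)$.
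\end{proof}

\section{Pointer Chasing with Planted Entries}\label{sec:chase}

It remains to prove Lemma~\ref{lem:chase}. Fix safe offsets and a deterministic protocol. We may assume that it has exactly $(J-1)\tau$ rounds, which we divide into \emph{epochs} $1,\dots,J-1$ of $\tau$ rounds each. We will define an ideal execution whose transcript is independent of $\xi$, and show that it is close to the real one.

\subsection{Notation}

Let $\omega_j=(s_{j,c})_{c\in\FF}$ be the keys of phase $j$, and let $\omega=(\omega_1,\dots,\omega_J)$. The variables $\omega_j$ are independent. Each $\omega_j$ determines $v_j$ and all the tuples $\sh_{u,j}$, and $\omega_J$ determines $\xi$.

Let $\mu_u$ be the law of the tables of $u$ with nothing planted: all entries are independent, and those of table $j$ have law $\nu_{u,j}$. For a given $\omega$, define the following sets of inputs of $u$:
\[
  E_{u,j}=\bigl\{F_{u,j}[v_{j-1}]=\sh_{u,j}\bigr\},\qquad E_{u,\le j}=E_{u,1}\cap\dots\cap E_{u,j}.
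\]
The events $E_{u,1},\dots,E_{u,J}$ concern different tables, so they are independent under $\mu_u$. In the real game, given $\omega$, the parties' inputs are independent with laws $\mu_u(\cdot\mid E_{u,\le J})$.

For a transcript $\pi$, let $A_{u,j}$ be the set of inputs of $u$ that are consistent with the first $j$ epochs. That is, on such an input, if $u$ receives the messages listed in $\pi$, then it sends the messages listed in $\pi$. This set depends only on the messages to and from $u$. The set $A_{u,0}$ contains all inputs. The protocol produces $\pi$ exactly when every party's input is consistent with it, so
\begin{equation}\label{eq:real}
  \real(\omega,\pi)=\Pr(\omega)\prod_{u\in U}\mu_u\bigl(A_{u,J-1}\mid E_{u,\le J}\bigr).
\end{equation}

\subsection{The Ideal Execution}

Sample $\omega$ as in the real game. All parties start out \emph{active}. For $j=1,\dots,J$, perform the following \emph{stage}.
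\begin{enumerate}
\item For each active party $u$, let
\[
  \rho_{u,j}=\frac{\mu_u\bigl(E_{u,j}\mid A_{u,j-1}\cap E_{u,\le j-1}\bigr)}{\mu_u(E_{u,j})}.
\]
If $\rho_{u,j}<1/2$, then $u$ \emph{quits}. It is no longer active, and it sends only zeros from now on.
\item If $j<J$, each active party $u$ independently draws a new input from $\mu_u(\cdot\mid A_{u,j-1}\cap E_{u,\le j})$. The active parties then run epoch $j$ of the protocol on their new inputs. For each of them, let
\[
  p_{u,j}=\mu_u\bigl(A_{u,j}\mid A_{u,j-1}\cap E_{u,\le j}\bigr).
\]
\end{enumerate}
All these conditional laws exist. For $j\ge2$, an active party's previous input lies in $A_{u,j-1}\cap E_{u,\le j-1}$, so this set has positive measure. If the party does not quit, then $A_{u,j-1}\cap E_{u,\le j}$ has positive measure too.

Let $\ideal$ be the resulting law of $(\omega,\pi)$. The first $j$ epochs use only $\omega_1,\dots,\omega_j$. In particular, $\pi$ is independent of $\xi$ under $\ideal$. Note also that $(\omega,\pi)$ determines all the numbers $\rho_{u,j}$ and $p_{u,j}$.

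\subsection{Comparing the Two Executions}

\begin{claim}\label{clm:ratio}
If $u$ is active at the end of stage $j<J$, then
\begin{equation}\label{eq:telescope}
  \mu_u(A_{u,j}\mid E_{u,\le j})=\prod_{i\le j}\rho_{u,i}\,p_{u,i}.
\end{equation}
On an outcome of the ideal execution in which no party quits,
\[
  \real(\omega,\pi)=\ideal(\omega,\pi)\prod_{u\in U}\prod_{j\le J}\rho_{u,j}.
\]
\end{claim}

\begin{proof}
Since $E_{u,j}$ is independent of $E_{u,\le j-1}$, Bayes' rule gives
\[
  \mu_u(A_{u,j-1}\mid E_{u,\le j})=\rho_{u,j}\,\mu_u(A_{u,j-1}\mid E_{u,\le j-1}).
\]
Also $A_{u,j}\subseteq A_{u,j-1}$, so $\mu_u(A_{u,j}\mid E_{u,\le j})=p_{u,j}\,\mu_u(A_{u,j-1}\mid E_{u,\le j})$. Induction gives \eqref{eq:telescope}. If no party quits, then
\[
  \ideal(\omega,\pi)=\Pr(\omega)\prod_{u\in U}\prod_{j<J}p_{u,j}.
\]
Compare this with \eqref{eq:real}, using \eqref{eq:telescope} for $j=J-1$ and the first identity for $j=J$.
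\end{proof}

In the next two claims, probabilities and expectations refer to the ideal execution. For a party $u$ and $1\le j<J$, let $Y_{u,j}$ consist of $\omega_1,\dots,\omega_{j-1}$, the tuple $\sh_{u,j}$, and all messages to and from $u$ in the first $j$ epochs. This record determines $A_{u,j}$, $E_{u,\le j}$, and whether $u$ is active at the end of stage $j$.

\begin{claim}[The Next Pointer Is Hidden]\label{clm:hidden}
For every pointer $v$, we have $\Pr[v_j=v\mid Y_{u,j}]\le N^{-19}$.
\end{claim}

\begin{proof}
Fix $\omega_1,\dots,\omega_{j-1}$, the whole transcript of the first $j-1$ epochs, and the random seeds used to draw new inputs in stage $j$. All of this is independent of $\omega_j$. Whether a party $u'$ quits in stage $j$, and which input it draws, now depend only on $\sh_{u',j}$. An epoch has $\tau$ rounds. Hence $Y_{u,j}$ is a function of the tuples $\sh_{u',j}$ of the parties $u'$ within distance $\tau$ of $u$.

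Let $D=\{c:u-o_c\in X_*\}$, so that $|D|\le k$ because the offsets are safe. Given $v_j$, the keys $s_{j,c}$ are independent. For $c\notin D$, Lemma~\ref{lem:gadget}(c) shows that the law of the nearby shares of $s_{j,c}$ does not depend on $v_j$. For $c\in D$, it depends only on $v_j(c)$. So if we reveal the nearby shares together with $(v_j(c))_{c\in D}$, then $v_j$ is uniform among the pointers with these values on $D$. There are at least $q^{20k-k}=N^{19}$ such pointers. Averaging over everything except $Y_{u,j}$ proves the claim.
\end{proof}

Let $\delta_{u,j}=\max\{0,1-\rho_{u,j}\}$ if $u$ is active at the start of stage $j$, and $\delta_{u,j}=0$ otherwise.

\begin{claim}[Planting Is Nearly Free]\label{clm:plant}
For all $u$ and $j$, we have $\EE\,\delta_{u,j}\le N^{-5}$.
\end{claim}

\begin{proof}
Since $\rho_{u,1}=1$, it suffices to bound $\EE\,\delta_{u,j+1}$ for $1\le j<J$. Let $Z=\ln\bigl(1/\mu_u(A_{u,j}\mid E_{u,\le j})\bigr)$ if $u$ is active at the end of stage $j$, and $Z=0$ otherwise. This is a function of $Y_{u,j}$.

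We first bound $\EE Z$. Consider a round of an epoch $i$ in which $u$ is active, and condition on $\omega$ and all earlier messages. The inputs were drawn independently, and a transcript constrains each party's input separately. So the input of $u$ has law $\mu_u$ conditioned on $E_{u,\le i}$ and on consistency with these messages. It follows that $p_{u,i}$ is the product, over the $\tau$ rounds of the epoch, of the conditional probabilities of what $u$ sends. The negative logarithm of each factor has conditional expectation equal to the entropy of a string of at most $N^8$ bits. An active party also has $\ln(1/\rho_{u,i})\le\ln2$. By \eqref{eq:telescope},
\[
  \EE Z\le J(1+\tau N^8)\le N^9 .
\]

Now fix a value of $Y_{u,j}$ for which $u$ is active. Write $\nu=\nu_{u,j+1}$, and let $\nu'_v$ be the law of the entry $F_{u,j+1}[v]$ under $\mu_u(\cdot\mid A_{u,j}\cap E_{u,\le j})$. Under $\mu_u(\cdot\mid E_{u,\le j})$, the entries of table $j+1$ are independent with law $\nu$. Conditioning further on $A_{u,j}$ gives a law at relative entropy $Z$ from this one. Relative entropy does not increase under projection, and it is superadditive with respect to a product measure. Therefore
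\[
  \sum_{v\in V}\KL(\nu'_v\,\|\,\nu)\le Z .
\]
By definition, $\rho_{u,j+1}=\nu'_{v_j}(\sh_{u,j+1})/\nu(\sh_{u,j+1})$. The tuple $\sh_{u,j+1}$ has law $\nu$ and is independent of $(Y_{u,j},v_j)$. Hence
\[
  \EE[\delta_{u,j+1}\mid Y_{u,j},v_j]=\TV(\nu'_{v_j},\nu),
\]
where $\TV$ denotes total variation distance. By Pinsker's inequality, Jensen's inequality and Claim~\ref{clm:hidden},
\[
  \EE[\delta_{u,j+1}\mid Y_{u,j}]\le\Bigl(\sum_{v\in V}\Pr[v_j=v\mid Y_{u,j}]\,\KL(\nu'_v\,\|\,\nu)\Bigr)^{1/2}\le\sqrt{N^{-19}Z}.
\]
The outer inequality also holds when $u$ is not active, since both sides vanish. Taking expectations gives $\EE\,\delta_{u,j+1}\le\sqrt{N^{-19}\,\EE Z}\le N^{-5}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chase}]
We claim that every outcome of the ideal execution satisfies
\[
  1-\frac{\real(\omega,\pi)}{\ideal(\omega,\pi)}\le2\sum_{u,j}\delta_{u,j}.
\]
If some party quits, one term of the sum exceeds $1/2$, and the inequality is immediate. Otherwise, Claim~\ref{clm:ratio} shows that the ratio is at least $\prod_{u,j}(1-\delta_{u,j})\ge1-\sum_{u,j}\delta_{u,j}$.

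Taking the expectation of the positive part and using Claim~\ref{clm:plant}, we get
\[
  \TV(\real,\ideal)\le2NJ\cdot N^{-5}\le1/N .
\]
Under $\ideal$, a function of the transcript equals $\xi$ with probability at most $1/2$. Under $\real$, it therefore does so with probability at most $1/2+1/N$.
\end{proof}

{\small
\begin{thebibliography}{MRWZ16}

\bibitem[ACN$^+$22]{ACN22}
A.~Agrawal, P.~Choudhary, N.~S. Narayanaswamy, K.~K. Nisha, and V.~Ramamoorthi.
Parameterized complexity of minimum membership dominating set. In \emph{WALCOM}, 2022.

\bibitem[AK18]{AK18}
S.~Assadi and S.~Khanna.
Tight bounds on the round complexity of the distributed maximum coverage problem. In \emph{SODA}, 2018.

\bibitem[AO15]{AO15}
Z.~Allen-Zhu and L.~Orecchia.
Using optimization to break the epsilon barrier: A faster and simpler width-independent algorithm for solving positive linear programs in parallel. In \emph{SODA}, 2015.

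\bibitem[BBR04]{BBR04}
Y.~Bartal, J.~W. Byers, and D.~Raz.
Fast, distributed approximation algorithms for positive linear programming with applications to flow control. \emph{SIAM J. Comput.}, 33(6), 2004.

\bibitem[BCD$^+$19]{BCD19}
N.~Bachrach, K.~Censor-Hillel, M.~Dory, Y.~Efron, D.~Leitersdorf, and A.~Paz.
Hardness of distributed optimization. In \emph{PODC}, 2019.

\bibitem[BGW26]{BGW26}
A.~Bernstein, A.~Gupta, and Z.~Wang.
Distributed load balancing on unrelated machines. arXiv:2607.10075, 2026.

\bibitem[CCG$^+$07]{CCG07}
H.~Chen, R.~Cramer, S.~Goldwasser, R.~de Haan, and V.~Vaikuntanathan.
Secure computation from random error correcting codes. In \emph{EUROCRYPT}, 2007.

\bibitem[CW16]{CW16}
A.~Chakrabarti and A.~Wirth.
Incidence geometries and the pass complexity of semi-streaming set cover. In \emph{SODA}, 2016.

\bibitem[Dav26]{Dav26}
P.~Davies-Peck.
Distributed approximate maximum matching and minimum vertex cover via generalized graph decomposition. arXiv:2605.13264, 2026.

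\bibitem[DHK$^+$12]{DHK12}
A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg, and R.~Wattenhofer.
Distributed verification and hardness of distributed approximation. \emph{SIAM J. Comput.}, 41(5), 2012.

\bibitem[DK26]{DK26}
J.~Diakonikolas and G.~Kornowski.
Nearly-tight oracle complexity of packing and covering linear programs. arXiv:2611.30805, 2026.

\bibitem[FHK$^+$11]{FHK11}
P.~Flor\'een, M.~Hassinen, J.~Kaasinen, P.~Kaski, T.~Musto, and J.~Suomela.
Local approximability of max-min and min-max linear programs. \emph{Theory Comput. Syst.}, 49, 2011.

\bibitem[FLN$^+$02]{FLN02}
E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky.
Monotonicity testing over general poset domains. In \emph{STOC}, 2002.

\bibitem[GKK12]{GKK12}
A.~Goel, M.~Kapralov, and S.~Khanna.
On the communication and streaming complexity of maximum bipartite matching. In \emph{SODA}, 2012.

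\bibitem[GS14]{GS14}
M.~G\"o\"os and J.~Suomela.
No sublogarithmic-time approximation scheme for bipartite vertex cover. \emph{Distributed Comput.}, 27, 2014.

\bibitem[KMW06]{KMW06}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
The price of being near-sighted. In \emph{SODA}, 2006.

\bibitem[KMW16]{KMW16}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
Local computation: Lower and upper bounds. \emph{J. ACM}, 63(2), 2016.

\bibitem[KRW$^+$05]{KRW05}
F.~Kuhn, P.~von Rickenbach, R.~Wattenhofer, E.~Welzl, and A.~Zollinger.
Interference in cellular networks: The minimum membership set cover problem. In \emph{COCOON}, 2005.

\bibitem[KS26]{KS26}
S.~Khoury and A.~Schild.
No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model. arXiv:2610.18215, 2026.

\bibitem[LN93]{LN93}
M.~Luby and N.~Nisan.
A parallel approximation algorithm for positive linear programming. In \emph{STOC}, 1993.

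\bibitem[LS93]{LS93}
N.~Linial and M.~Saks.
Low diameter graph decompositions. \emph{Combinatorica}, 13(4), 1993.

\bibitem[MRWZ16]{MRWZ16}
M.~W. Mahoney, S.~Rao, D.~Wang, and P.~Zhang.
Approximating the solution to mixed packing and covering LPs in parallel $\widetilde O(\eps^{-3})$ time. In \emph{ICALP}, 2016.

\bibitem[NDP11]{NDP11}
D.~Nanongkai, A.~Das Sarma, and G.~Pandurangan.
A tight unconditional lower bound on distributed random walk computation. In \emph{PODC}, 2011.

\bibitem[NW93]{NW93}
N.~Nisan and A.~Wigderson.
Rounds in communication complexity revisited. \emph{SIAM J. Comput.}, 22(1), 1993.

\bibitem[Pel00]{Pel00}
D.~Peleg.
\emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM, 2000.

\bibitem[PY93]{PY93}
C.~H. Papadimitriou and M.~Yannakakis.
Linear programming without the matrix. In \emph{STOC}, 1993.

\bibitem[VWB$^+$26]{VWB26}
T.~de Vos, L.~Wennmann, M.~Baumecker, Y.~Maus, and F.~Schager.
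Distributed Santa Claus via global rounding. arXiv:2604.27983, 2026.

\bibitem[You01]{You01}
N.~E. Young.
Sequential and parallel algorithms for mixed packing and covering. In \emph{FOCS}, 2001.

\end{thebibliography}
}

\appendix

\section{Mixed Programs in the \texorpdfstring{\local}{LOCAL} Model}\label{app:local}

The lower bound needs a limit on message size. To confirm this, we record that the \local algorithm of \cite{KMW06} for pure programs also works for mixed ones. It relies on a result of Linial and Saks \cite{LS93}: in $O(\log n)$ rounds, one can compute disjoint, pairwise non-adjacent clusters of weak diameter $O(\log n)$, such that each node belongs to a cluster with probability at least $1/2$.

\begin{proposition}
A feasible mixed program can be $4$-approximated with high probability in $O(\log n)$ \local rounds.
\end{proposition}

\begin{proof}
Run $r=\Theta(\log n)$ independent copies of the clustering in parallel, on the fourth power of the network. With high probability, every covering row belongs to a cluster in at least $r/4$ copies.

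In each copy, each cluster gathers its radius-$2$ neighborhood. It then finds a non-negative vector, supported on the variables of its covering rows, that satisfies these rows and all packing rows. Such a vector exists, because we can restrict a feasible solution to these variables. Distinct clusters of one copy are at distance at least $5$, so their vectors meet disjoint sets of packing rows. The sum of their vectors thus satisfies all packing rows and all clustered covering rows.

Add the vectors from all copies and multiply by $4/r$. The result satisfies $Cx\ge b$ and $Px\le4p$.
\end{proof}

\end{document}
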